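\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Sharp conditions on the drift for uniform pressure estimates in the hard-congestion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We ask how regular the drift in a porous medium equation must be for the $L^4$-bound on the pressure gradient, and the weighted $L^2$-bound on its Hessian, to be uniform in the exponent. The known estimates require a time derivative of the drift. We prove that no regularity in time is needed when the drift is Lipschitz in space. For bounded drifts that are only $H^1$ in space, any number $s>1/2$ of time derivatives suffices. We prove this in a form that contains the estimate of David, Santambrogio and Schmidtchen. Both thresholds are sharp: the $L^4$-bound fails for a drift that is bounded in $W^{1,q}$ for every $q<\infty$ and has $s$ time derivatives for every $s<1/2$. Linear diffusion is allowed, with constants independent of the diffusivity.
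\end{abstract}

\noindent\textit{Keywords and phrases.} Porous medium equation, incompressible limit, rough drift, pressure estimates, obstacle problem.

\section{Introduction}

We consider a density $n=n(x,t)\ge0$ that solves
\begin{equation}\label{eq:main}
\partial_t n=\dv\big(n(\nabla p+b)\big)+\nu\Delta n,\qquad p=n^\gamma .
\end{equation}
Here $p$ is the pressure, $\gamma\ge1$ is the stiffness, $\nu\in[0,1]$ is a diffusivity, and $b=b(x,t)$ is a given vector field, for instance the gradient of a potential $V$. The two diffusion terms can be merged by writing
\begin{equation}\label{eq:u}
\partial_t n=\Delta u+\dv(nb),\qquad u=\sigma(n):=\frac{\gamma}{\gamma+1}n^{\gamma+1}+\nu n .
\end{equation}
As $\gamma\to\infty$, the pressure law turns into the constraint $n\le1$, $p(1-n)=0$, and \eqref{eq:main} becomes a problem of Hele-Shaw type. Our subject is the estimate
\begin{equation}\label{eq:goal}
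\int_0^T\!\!\int p|D^2p|^2+|\nabla p|^4\,dx\,dt\le C,\qquad C\text{ independent of }\gamma,
\end{equation}
for $\nu=0$, and its counterpart for $u$ when $\nu>0$.

\subsection{Literature review and motivations}

\paragraph{Crowds and tissues.}
The constrained equation was proposed as a model of crowd motion in \cite{MRS} and derived from \eqref{eq:main} in \cite{AKY}. A rate of convergence in $H^{-1}$ is given in \cite{DDP}. For tissue growth, the limit was first studied in \cite{PQV}, and with linear diffusion in \cite{PQTV}. In coupled models the drift is itself an unknown. Its time derivative is then hard to control, especially if it depends on the pressure, which can jump in time in the limit.

\paragraph{The gradient estimate in $L^4$.}
Without drift, the uniform $L^4$-bound is due to Mellet, Perthame and Quir\'os \cite{MPQ}. David and Perthame \cite{DP} proved it without the Aronson--B\'enilan inequality. They also showed, by means of a closing hole (compare \cite{AG}), that the exponent $4$ cannot be raised. Related estimates for fluid models, systems, chemotaxis and inhomogeneous media appear in \cite{AB,Jac,HLP,Chu,ST}.

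David and Schmidtchen \cite{DS} treated drifts $b=\nabla V$, assuming $D^2V\in L^\infty$ together with bounds on $\partial_t\nabla V$ and $\partial_t\Delta V$. To our knowledge, the best result so far is that of David, Santambrogio and Schmidtchen \cite[Theorem 2.1]{DSS}, who proved \eqref{eq:goal} when
\begin{equation}\label{eq:DSS}
V\in L^\infty_{x,t}\cap L^2(0,T;H^2),\qquad
\partial_tV\in L^1(0,T;L^\infty)\cap L^{4/3}(0,T;W^{1,4/3}).
\end{equation}
For fixed $\nu>0$ they also bound $\Delta u$ in $L^2$ and $\nabla u$ in $L^4$, under other conditions on $\partial_tV$. Both papers need a full time derivative of the potential.

\subsection{Our contribution and summary of the strategy}

\paragraph{Goals of the paper.}
No time derivative of $b$ occurs in \eqref{eq:main}, so one would like to delete the second half of \eqref{eq:DSS}. We show that this is false in dimension $d\ge2$, and we identify what is true instead.
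\begin{itemize}
\item With no regularity in time, \eqref{eq:goal} holds for all $b\in L^r(0,T;W^{1,q})$ if and only if $r=q=\infty$.
\item For bounded $b\in L^2(0,T;H^1)\cap H^s(0,T;L^2)$, it holds if $s>1/2$ and can fail if $s<1/2$. The positive result allows one to add any potential satisfying \eqref{eq:DSS}.
\end{itemize}
We do not decide the endpoint $s=1/2$.

\paragraph{Summary of the strategy.}
The usual proof differentiates $\int|\nabla p|^2$ and meets the term $\iint\partial_tp\,\dv b$. If $b$ oscillates in time, so does $p$, and this term is out of control.

For Lipschitz drifts we use a different functional. To each set $\{u>\lambda\}$ we attach an energy similar to its torsional rigidity, and we integrate over $\lambda$. The bounded term $n\dv b$ changes these sets no faster than a shift of the level does, and a Lipschitz flow distorts Dirichlet energies at a bounded rate. The diffusion increases the functional, at a rate that we compute with Picone's identity. Finally, we constrain the torsion function to lie above $u$. This makes the rate control the derivatives of $u$ itself, while the constraint is active only where the diffusion has a favourable sign. The construction is suggested by Choquet's convexity theorem for integrals of capacities of level sets \cite{Cho}.

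For Sobolev drifts we keep the usual functional and show that its dissipation controls almost half a time derivative of $\nabla u$. A similar half-derivative gain is known for evolution inequalities in Hilbert spaces, by work of Savar\'e \cite{Sav}. The counterexamples take the closing hole of \cite{AG,DP} and reopen it many times at small cost.

\subsection{Outline of the paper}
Section~\ref{sec:results} states the results and Section~\ref{sec:prelim} collects the tools common to their proofs. Lipschitz drifts are treated in Section~\ref{sec:lip}, Sobolev drifts in Section~\ref{sec:sob}, and the counterexamples in Section~\ref{sec:sharp}.

\section{Assumptions and main results}\label{sec:results}

Let $X$ be $\R^d$ or a torus $(\R/L\Z)^d$. We fix $T>0$ and write $\int$ and $\iint$ for integrals over $X$ and $X\times(0,T)$. The initial datum $n_0\ge0$ and $p_0=n_0^\gamma$ may depend on $\gamma$ and $\nu$, and satisfy
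\begin{equation}\label{eq:data}
\|n_0\|_{L^1}+\|p_0\|_{L^\infty}+\|\nabla p_0\|_{L^2}+\nu\|\nabla n_0\|_{L^2}\le C_0,\qquad \|n_0\|_{L^1}<\tfrac12|X| .
\end{equation}
The last condition is void on $\R^d$. Constants $C$ depend only on $d$, $T$, $C_0$ and the norms of the drift listed in each statement (and on $s$, where it occurs). They never depend on $\gamma\ge1$, $\nu\in[0,1]$ or $L$. Solutions are limits of smooth approximations, as explained in Section~\ref{sec:prelim}, and $D^2p$ is taken on $\{p>0\}$.

\subsection{Lipschitz drifts}

\begin{theorem}[No regularity in time]\label{thm:lip}
Assume \eqref{eq:data} and $b\in L^\infty(0,T;W^{1,\infty}(X))$. Then
\[
\iint|\nabla u|^4\le C .
\]
If $\nu=0$, then also $\iint p|D^2p|^2+|\nabla p|^4\le C$.
\end{theorem}

The field $b$ need not be a gradient, and it is only measurable in time.

\subsection{Sobolev drifts}

\begin{theorem}[More than half a derivative in time]\label{thm:sob}
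Assume \eqref{eq:data}. Let $b=\nabla V+c$, where $V$ satisfies \eqref{eq:DSS} and, for some $s>1/2$,
\begin{equation}\label{eq:c}
c\in L^\infty(X\times(0,T))\cap L^2(0,T;H^1(X))\cap H^s(0,T;L^2(X)).
\end{equation}
Then
\[
\sup_t\int|\nabla u|^2+\iint u|D^2u|^2+\nu|\Delta u|^2+|\nabla u|^4\le C .
\]
If $\nu=0$, then also $\iint p|D^2p|^2+|\nabla p|^4\le C$.
\end{theorem}

The case $c=0$, $\nu=0$ is \cite[Theorem 2.1]{DSS}. For $\nu>0$ our hypotheses are not comparable with those of \cite[Theorem 2.2]{DSS}, where the constants depend on $\nu$.

\subsection{Sharpness}

\begin{theorem}[Counterexamples]\label{thm:sharp}
Let $d\ge2$, $\nu=0$ and $X=(\R/8\Z)^d$. In each of the following two classes there is, for some $T>0$, a potential $V$ such that
\[
\lim_{\gamma\to\infty}\iint|\nabla p_\gamma|^4=\infty
\]
for the solutions with drift $b=\nabla V$ and a fixed Lipschitz initial pressure satisfying \eqref{eq:data}.
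\begin{enumerate}
\item[(i)] $V\in L^\infty(0,T;W^{2,q})\cap H^s(0,T;H^2)$ for all $q<\infty$ and all $s<1/2$.
\item[(ii)] $V=\theta(t)V_*(x)$, with $V_*$ smooth and $\theta\in L^r(0,T)$ for all $r<\infty$.
\end{enumerate}
\end{theorem}

Thus neither exponent $\infty$ can be lowered in Theorem~\ref{thm:lip}. The drift in (i) also satisfies \eqref{eq:c} for every $s<1/2$, and its potential satisfies the first half of \eqref{eq:DSS}.

\section{Preliminaries}\label{sec:prelim}

It suffices to prove Theorems~\ref{thm:lip} and~\ref{thm:sob} for smooth drifts and smooth positive solutions on a torus. For general data, cut off and periodise if $X=\R^d$. Then mollify the drift and $p_0$ (or $\sigma(n_0)$, if $\nu>0$), and add a small positive constant to the latter. The relevant norms stay bounded, and the approximate solutions are smooth and positive. For fixed $\gamma$ and $\nu$, the bound \eqref{eq:basic} below and the usual compactness argument \cite{AL} give a subsequence that converges a.e.\ to a bounded weak solution. The estimates pass to the limit by lower semicontinuity. By a solution we mean any such limit. For Lipschitz $b$ it is unique, by the $H^{-1}$ computation recalled in Section~\ref{sec:sharp}.

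From now until the end of Section~\ref{sec:sob}, $X$ is a torus and $n$ is smooth and positive. Set $\beta=\sigma^{-1}$ and $a=\sigma'\circ\beta=1/\beta'$, so that $n=\beta(u)$ and $a(u)=\gamma p+\nu$. Since $\sigma$ is convex, $a$ is nondecreasing and $u\le na(u)$. Equation \eqref{eq:u} reads
\begin{equation}\label{eq:ut}
\partial_tu=a(u)w+b\cdot\nabla u,\qquad w:=\Delta u+g,\qquad g:=n\dv b .
\end{equation}

The following are weighted forms of identities used in \cite{DP,DSS,Jac}.

\begin{proposition}
Let $\phi$ be smooth on $X$. Let $\Theta$ and $\ell$ be smooth on the range of $\phi$, with $\ell'>0$. Then
\begin{gather}
\frac32\int\Theta'(\phi)|\nabla\phi|^2\Delta\phi=\int\Theta(\phi)\big(|D^2\phi|^2-|\Delta\phi|^2\big)-\frac12\int\Theta''(\phi)|\nabla\phi|^4,\label{eq:boch}\\
\int\ell'(\phi)|\nabla\phi|^4\le(2+\sqrt d)^2\int\frac{\ell(\phi)^2}{\ell'(\phi)}|D^2\phi|^2,\label{eq:hardy}\\
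\int\Big(\Theta(\phi)\Delta\phi+\frac12\Theta'(\phi)|\nabla\phi|^2\Big)b\cdot\nabla\phi=\int\Theta(\phi)\,\nabla b:\Big(\frac12|\nabla\phi|^2I-\nabla\phi\otimes\nabla\phi\Big).\label{eq:transp}
\end{gather}
\end{proposition}

\begin{proof}
For \eqref{eq:boch}, write $|D^2\phi|^2-|\Delta\phi|^2=\dv(\frac12\nabla|\nabla\phi|^2-\Delta\phi\nabla\phi)$ and integrate by parts. The left side of \eqref{eq:hardy} equals $-\int\ell(\phi)\dv(|\nabla\phi|^2\nabla\phi)$, and the Cauchy--Schwarz inequality applies. For \eqref{eq:transp}, move the derivative off $b$ on the right.
\end{proof}

\begin{lemma}[Boundedness of the pressure]\label{lem:sup}
Let $b=\nabla V+c$ with $V,c\in L^\infty_{x,t}$ and $\partial_tV\in L^1(0,T;L^\infty)$. Then $p\le C$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Set
\[
e(z)=z^\gamma+\nu\log z,\qquad \tilde V=V-\int_0^t\|\partial_tV\|_{L^\infty},\qquad F=e(n)+\tilde V .
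\]
Then $\partial_tn=\dv(n(\nabla F+c))$, $|\tilde V|\le C$ and $\partial_t\tilde V\le0$. Let $\Lambda=\max\{1,\sup e(n)\}$, so that $p\le\Lambda$. Fix $k_0\le C$ such that $F(\cdot,0)\le k_0$ and $k_0-\tilde V\ge1$. For $k\ge k_0$ we have $1\le n\le\Lambda^{1/\gamma}$ on $\{F>k\}$. Hence $A_k:=\sup_t|\{F>k\}|\le\|n_0\|_{L^1}$.

Define $E_k(t)=\int\int_0^{n}(e(z)+\tilde V-k)_+\,dz\,dx$. For $1\le z\le n$ we have $\gamma\le e'(z)\le2\gamma\Lambda^{1-1/\gamma}$. Therefore
\[
\frac{\Lambda^{1/\gamma-1}}{4\gamma}\int(F-k)_+^2\le E_k\le\frac1{2\gamma}\int(F-k)_+^2 .
\]
Moreover $E_k(0)=0$ and $E_k'\le\frac12\int_{\{F>k\}}n(|c|^2-|\nabla F|^2)$. At a time where $E_k$ attains a positive maximum we have $E_k'\ge0$, and so $\int|\nabla(F-k)_+|^2\le C\Lambda^{1/\gamma}A_k$.

If $|\{\phi\ne0\}|\le|X|/2$, the Faber--Krahn inequality gives $\int\phi^2\le C_d|\{\phi\neq0\}|^{2/d}\int|\nabla\phi|^2$. Applying it at that time, we get for $k'>k$
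\[
(k'-k)^2A_{k'}\le\sup_t\int(F-k)_+^2\le C\Lambda A_k^{1+2/d}.
\]
By Stampacchia's lemma, $A_k=0$ for $k\ge k_0+C\sqrt\Lambda$. Thus $\Lambda\le C+C\sqrt\Lambda$.
\end{proof}

The lemma applies in both theorems; in Theorem~\ref{thm:lip} take $V=0$. Fix a bound $P\ge1$ for $p$, and put $N=P^{1/\gamma}$ and $M=P(P+1)+1$. Then
\begin{equation}\label{eq:basic}
n\le N\le P,\qquad u<M,\qquad \sup_t\int(n+p+u)+\iint|\nabla u|^2\le C .
\end{equation}
Indeed, mass is conserved, $p\le Pn$ and $u\le(P+1)n$. The gradient bound follows by testing \eqref{eq:u} with $u$.

The next lemma lets us work with $u$ even when $\nu=0$.

\begin{lemma}[From $u$ to the pressure]\label{lem:up}
Let $\nu=0$ and assume the hypotheses of Theorem~\ref{thm:lip} or of Theorem~\ref{thm:sob}. If $\iint u|D^2u|^2\le C$, then $\iint p|D^2p|^2+|\nabla p|^4\le C$.
\end{lemma}

\begin{proof}
Let $\mathcal P=\iint p|D^2p|^2$. By \eqref{eq:hardy} with $\ell(p)=p$, we have $\iint|\nabla p|^4\le C\mathcal P$. Also $\iint|\nabla p|^2=-\iint p\Delta p\le C\mathcal P^{1/2}$. So under either set of hypotheses,
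\[
\iint|\nabla b||\nabla p|^2\le C\mathcal P^{1/2},\qquad \iint n|\nabla b|^2\le C .
\]

We first treat the region $n>N/4$. Here $D^2u=nD^2p+\nabla u\otimes\nabla u/(na)$ and $a=\gamma p$ give
\[
p|D^2p|^2\le Cu|D^2u|^2+C\frac{|\nabla u|^4}{\gamma a}.
\]
By \eqref{eq:hardy} with $\ell=\beta$, and since $na=(\gamma+1)u$, we have $\int|\nabla u|^4/a\le C\gamma\int u|D^2u|^2$. Hence $\iint_{\{n>N/4\}}p|D^2p|^2\le C$.

For the low densities we use the weight $\theta=N-n$, regarded as a function of $p$. It satisfies $\theta'=-n/(\gamma p)$ and, by convexity of $z^\gamma$, $0\le\gamma p\theta\le Pn$. We insert $\partial_tp=\gamma p(\Delta p+\dv b)+|\nabla p|^2+b\cdot\nabla p$ into
\[
\ddt\frac12\int\theta|\nabla p|^2=-\int\Big(\theta\Delta p+\frac12\theta'|\nabla p|^2\Big)\partial_tp .
\]
Apply \eqref{eq:transp} to the transport term, and \eqref{eq:boch} with $\Theta'=N-\frac32n$ and $\Theta(0)=0$. The terms in $|\nabla p|^4$ cancel. With $\varpi=\frac23N-\frac\gamma{\gamma+1}n$ and Young's inequality we obtain
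\[
\ddt\frac12\int\theta|\nabla p|^2+\int p\Big[\frac89\gamma\theta|\Delta p|^2+\varpi\big(|D^2p|^2-|\Delta p|^2\big)\Big]\le C\int n|\nabla b|^2+|\nabla b||\nabla p|^2 .
\]
Where $n\le N/4$, we have $\frac89\gamma\theta\ge\varpi\ge\frac5{12}$, so the bracket is at least $\frac5{12}|D^2p|^2$. Elsewhere it is at least $-C|D^2p|^2$, which we have already estimated. Thus $\mathcal P\le C+C\mathcal P^{1/2}$.
\end{proof}

\section{Lipschitz drifts}\label{sec:lip}

In this section we set
\[
\Gamma=\|\dv b\|_{L^\infty},\qquad G=\Gamma N,\qquad K=M+G,\qquad f=\Delta u+K-u .
\]
Thus $|g|\le\Gamma n\le G\le K-u$. We write $C_u$ for constants that may depend on the smooth solution, but not on $t$ or on the parameters $\eps,\lambda$ below. They serve only to justify limits.

\subsection{An auxiliary problem on the level sets}

We would like to solve $-\Delta\psi+\psi=K$ in $\{u>\lambda\}$, with $u$ as boundary value and as lower obstacle. We penalise both conditions on $\chi=\psi-u$ by
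\[
\Phi(\chi,v)=\frac1{2\eps}\big(\chi_-^2+v_-^3\chi_+^2\big),\qquad v=u-\lambda ,
\]
where $z_\pm=\max\{\pm z,0\}$. For $\lambda\in[0,M]$ and $t\in[0,T]$, define
\begin{equation}\label{eq:R}
R(\lambda,t)=\max_{\chi\in H^1(X)}\int f\chi-\frac12|\nabla\chi|^2-\frac12\chi^2-\Phi(\chi,u-\lambda)\ \ge0 .
\end{equation}
From now on $\chi$ denotes the unique maximiser, $\psi=u+\chi$, and $\Phi$ and its derivatives are evaluated at $(\chi,u-\lambda)$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
-\Delta\chi+\chi+\Phi_\chi=f,\qquad\text{that is,}\qquad-\Delta\psi+\psi+\Phi_\chi=K .
\end{equation}
The maximum principle, testing with $\operatorname{sign}\chi$, and $R\ge0$ give
\begin{equation}\label{eq:rough}
\|\chi\|_{L^\infty}+\|\eps^{-1}\chi_-\|_{L^\infty}+\|\Phi_\chi\|_{L^1}+\|\chi\|_{H^1}^2+\int\Phi\le C_u .
\end{equation}
Put $\xi=\Phi_\chi-\Phi_v$. By the envelope theorem and \eqref{eq:EL},
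\begin{equation}\label{eq:dR}
\partial_tR=\int(\xi-f)\,\partial_tu,\qquad\partial_\lambda R=\int\Phi_v .
\end{equation}
If $\lambda<\min u$, then $\psi\equiv K$ and $\xi=\Phi=0$. On $\{\chi=0\}$ we adopt the convention $\Phi_{\chi\chi}=1/\eps$. This is harmless in the chain rule, since the derivatives of $\chi$ vanish a.e.\ on that set.

\begin{lemma}[Dissipation]\label{lem:picone}
Fix $t$ and $\eps$. For a.e.\ $\lambda$ there is $Z\in H^1(X;\R^d)$ such that
\[
D:=\int\xi\Delta u-\partial_\lambda\int\xi|\nabla u|^2\ \ge\ \int|\nabla Z|^2+|Z|^2+\Phi_{\chi\chi}|Z-\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
Taking differences in \eqref{eq:EL} shows that $\lambda\mapsto\chi$ is Lipschitz with values in $W^{2,q}$ for each $q<\infty$. It is therefore differentiable a.e. Set
\[
\mathcal L=-\Delta+1+\Phi_{\chi\chi},\qquad m=\Phi_{\chi\chi}-\Phi_{\chi v},\qquad h=1-\partial_\lambda\chi .
\]
Note that $\Phi_{\chi v}\le0$, so $m\ge\Phi_{\chi\chi}\ge0$. Differentiating \eqref{eq:EL} in $\lambda$ and in $x$ gives
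\[
\mathcal L(h-1)=-\Phi_{\chi v}\ge0,\qquad\mathcal Lh=1+m,\qquad\mathcal L\nabla\psi=m\nabla u .
\]
In particular $h\ge1$, and we define $Z=\nabla\psi/h$. Since $\xi$ is a function of $(\chi,u-\lambda)$ with $\partial\xi/\partial\chi=m$,
\[
\nabla\xi+\partial_\lambda\xi\,\nabla u=m(\nabla\chi+\partial_\lambda\chi\,\nabla u)=mh(Z-\nabla u).
\]
Hence $D=\int mh\,\nabla u\cdot(\nabla u-Z)$. Picone's identity, $\int hZ\cdot\mathcal L(hZ)=\int h^2|\nabla Z|^2+h(\mathcal Lh)|Z|^2$, becomes
\[
\int mh\,Z\cdot(\nabla u-Z)=\int h^2|\nabla Z|^2+h|Z|^2 .
\]
Therefore $D=\int mh|\nabla u-Z|^2+h^2|\nabla Z|^2+h|Z|^2$, which proves the claim.
\end{proof}

We now remove the penalisation. Write $\Omega_\lambda=\{u>\lambda\}$ and
\[
\tilde D=D-\int_{X\setminus\Omega_\lambda}\big(|D^2u|^2+|\nabla u|^2\big),\qquad
\mathcal H(\lambda)=\int_{\Omega_\lambda}\big(|D^2u|^2-|\Delta u|^2\big).
\]
We also split
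\[
\tau:=\xi-f\one_{\{u\le\lambda\}}=\tau^1+\tau^2,\qquad\tau^1=\Phi_\chi-f\one_{\{u\le\lambda\}},\qquad\tau^2=-\Phi_v .
\]
The second part is nonnegative, vanishes on $\Omega_\lambda$, and satisfies
\begin{equation}\label{eq:tau2}
|u-\lambda|\,\tau^2\le3\Phi .
\end{equation}

\begin{lemma}[The limit $\eps\to0$]\label{lem:limit}
Fix $t$, and $\lambda$ such that $|\{u=\lambda\}|=0$. As $\eps\to0$ the following hold.
\begin{enumerate}
\item[(a)] $\int\Phi\to0$, and $\chi\to\bar\chi$ in $H^1$, where $\bar\chi\ge0$ vanishes a.e.\ outside $\Omega_\lambda$. Moreover,
\[
2\lim R=\|\bar\chi\|_{H^1}^2\le\int_{\Omega_\lambda}\big(K^2+|\nabla u|^2\big).
\]
\item[(b)] $\tau^1\rightharpoonup\pi-\mu$ as measures. Here $\pi\ge0$ is a measure carried by $\{u=\lambda\}$, and $\mu\ge0$ is a bounded function that vanishes outside $\Omega_\lambda$. They satisfy
\[
\pi(X)\le\int_{\Omega_\lambda}f+\int\mu,\qquad \Delta u\le-\mu-G\quad\text{a.e.\ on }\{\mu>0\}.
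\]
\item[(c)] Along any sequence $\eps\to0$ for which Lemma~\ref{lem:picone} holds at $\lambda$,
\[
\liminf\tilde D\ge\max\Big\{\frac1d\int\mu^2,\ \mathcal H(\lambda)\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\bar\chi$ maximise $\int f\chi-\frac12\|\chi\|_{H^1}^2$ over the cone of nonnegative functions that vanish a.e.\ on $\{u<\lambda\}$. The penalisation is zero on this cone, so $R$ is at least the constrained maximum. By \eqref{eq:rough}, every weak limit of $\chi$ lies in the cone. Lower semicontinuity and strict concavity then give convergence of the values, $\int\Phi\to0$, and strong convergence of $\chi$. Since the constraint set is a cone,
\[
\|\bar\chi\|_{H^1}^2=\int f\bar\chi=\int_{\Omega_\lambda}(K-u)\bar\chi-\nabla u\cdot\nabla\bar\chi .
\]
The Cauchy--Schwarz inequality gives the bound.

(b) By \eqref{eq:EL}, $\tau^1=\Delta\chi-\chi+f\one_{\Omega_\lambda}$. It is bounded in $L^1$ by \eqref{eq:rough}, so it converges as a measure to $\Delta\bar\chi-\bar\chi+f\one_{\Omega_\lambda}$. This limit vanishes on the open set $\{u<\lambda\}$, and its total mass is at most $\int_{\Omega_\lambda}f$. Since $\tau^1\ge-C_u$, the part of the limit on the null set $\{u=\lambda\}$ is nonnegative.

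In $\Omega_\lambda$ we have $\tau^1=-\eps^{-1}\chi_-$, which converges weakly-$*$ in $L^\infty$ to some $-\mu$. Passing to the limit in $\eps^{-1}\chi_-\chi_+=0$ gives $\mu\bar\chi=0$. Finally, $\Delta\bar\chi=\bar\chi-f-\mu$ in $\Omega_\lambda$. So $\bar\chi\in H^2_{\rm loc}(\Omega_\lambda)$, and $\Delta\bar\chi=0$ a.e.\ where $\bar\chi=0$. Thus $f=-\mu$ a.e.\ on $\{\mu>0\}$, that is, $\Delta u=-\mu-(K-u)\le-\mu-G$.

(c) We may assume that the lower limit is finite, and take a subsequence realising it. By Lemma~\ref{lem:picone} we may further assume that $Z\to\bar Z$ weakly in $H^1$ and strongly in $L^2$. We have
\[
\eps\Phi_{\chi\chi}\ge\min\{1,v_-^3\}\qquad\text{and}\qquad C_u\,\eps\Phi_{\chi\chi}\ge\eps^{-1}\chi_- .
\]
As $\int\Phi_{\chi\chi}|Z-\nabla u|^2$ stays bounded, $Y:=\bar Z-\nabla u$ vanishes a.e.\ outside $\Omega_\lambda$ and a.e.\ on $\{\mu>0\}$. The same then holds for $\nabla Y$. Consequently,
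\[
\liminf\tilde D\ge\int_{\Omega_\lambda}|D^2u+\nabla Y|^2 .
\]
On $\{\mu>0\}$ the integrand equals $|D^2u|^2\ge|\Delta u|^2/d\ge\mu^2/d$, which gives the first bound. On the torus, $\int D^2u:\nabla Y=\int\Delta u\dv Y$ and $\int|\nabla Y|^2\ge\int|\dv Y|^2$. So the integral is also at least
\[
\int_{\Omega_\lambda}|D^2u|^2+2\Delta u\dv Y+|\dv Y|^2\ \ge\ \mathcal H(\lambda).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lip}}

Let $\kappa=1/(4dM)$ and $\eta(\lambda)=1+\kappa(M-\lambda)\in[1,2]$. Define $H$ and $A$ by
\[
H'(\lambda)=\frac{\eta(\lambda)}{a(\lambda)},\qquad A'(\lambda)=(K-\lambda)H(\lambda),\qquad H(0)=A(0)=0 .
\]
Since $1/a=\beta'$, we have $0\le H(u)\le2n$ and $0\le A(u)\le Cn$. Our functional is
\[
\cE(t)=\int_0^MH'(\lambda)R(\lambda,t)\,d\lambda+\int A(u)-\frac12H(u)|\nabla u|^2 .
\]
All limits below are taken along a fixed sequence $\eps\to0$. For each $t$, Lemma~\ref{lem:limit} applies to a.e.\ $\lambda$. Part (a) and dominated convergence give
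\begin{equation}\label{eq:intR}
\lim\int_0^MH'R\,d\lambda\le\frac12\int H(u)\big(K^2+|\nabla u|^2\big).
\end{equation}
Hence $\lim\cE(T)\le C$. Also $\cE(0)\ge-N\int|\nabla u(\cdot,0)|^2\ge-C$. It remains to bound $d\cE/dt$ from below.

\paragraph{Step 1. An identity for the derivative.}
By \eqref{eq:dR},
\begin{equation}\label{eq:dE0}
\frac{d\cE}{dt}=\int_0^MH'(\lambda)\int(\xi-f)\partial_tu\,dx\,d\lambda+\int\Big(H(u)f+\frac12H'(u)|\nabla u|^2\Big)\partial_tu .
\end{equation}
Insert \eqref{eq:ut}, and call $\mathcal T$ the contribution of $b\cdot\nabla u$. Since $H(u)=\int_0^MH'(\lambda)\one_{\Omega_\lambda}d\lambda$, the rest equals
\[
\int_0^M\eta(\lambda)\int\tau\,(\Delta u+g+\zeta_\lambda)\,dx\,d\lambda+\frac12\int\eta(u)|\nabla u|^2(\Delta u+g),
\]
where
\[
\zeta_\lambda:=\Big(\frac{a(u)}{a(\lambda)}-1\Big)w .
\]
We treat the terms with $\Delta u$ using the definition of $D$ and an integration by parts in $\lambda$. Recall that $\xi=0$ at $\lambda=0$. With $E(u)=\int_u^M\eta$, we find
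\begin{align*}
\int_0^M\eta\int\tau\Delta u\,dx\,d\lambda={}&\int_0^M\Big(\eta D+\kappa\int\tau|\nabla u|^2\Big)d\lambda+\int\tau|_{\lambda=M}|\nabla u|^2\\
&+\int f\big(\eta(u)|\nabla u|^2-E(u)\Delta u\big).
\end{align*}
An integration by parts gives $\int(K-u)(\eta(u)|\nabla u|^2-E(u)\Delta u)=-\int E(u)|\nabla u|^2$. Together with \eqref{eq:boch} for $\Theta=-E$, this shows that
\begin{multline*}
\int f\big(\eta(u)|\nabla u|^2-E(u)\Delta u\big)+\frac12\int\eta(u)|\nabla u|^2\Delta u\\
=\frac\kappa2\int|\nabla u|^4-\int E(u)\big(|D^2u|^2+|\nabla u|^2\big).
\end{multline*}
The last integral is exactly $\int_0^M\eta\,(D-\tilde D)\,d\lambda$. Altogether,
\begin{equation}\label{eq:dE}
\begin{aligned}
\frac{d\cE}{dt}={}&\frac\kappa2\int|\nabla u|^4+\int_0^M\mathcal I(\lambda)\,d\lambda+\int_0^M\eta\int\tau^2g\,dx\,d\lambda\\
&+\mathcal T+\frac12\int\eta(u)g|\nabla u|^2+\int\tau|_{\lambda=M}|\nabla u|^2,
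\end{aligned}
\end{equation}
where
\[
\mathcal I(\lambda)=\eta\tilde D+\kappa\int\tau|\nabla u|^2+\eta\int\tau^1g+\eta\int\tau\zeta_\lambda .
\]

\paragraph{Step 2. The main term.}
We first note that $\mathcal I\ge-C_u$. Indeed, $\tau=0$ for $\lambda<\min u$, while $|\zeta_\lambda|\le C_u|u-\lambda|$ for the other levels. The claim then follows from $D\ge0$, $\tau^2\ge0$, \eqref{eq:rough} and \eqref{eq:tau2}. We may therefore use Fatou's lemma in $(\lambda,t)$.

By Lemma~\ref{lem:limit}, the four terms of $\mathcal I$ satisfy
\begin{align*}
\liminf\eta\tilde D&\ge\frac1{2d}\int\mu^2+\frac12\mathcal H(\lambda)_+,\\
\liminf\kappa\int\tau|\nabla u|^2&\ge-\kappa\int\mu|\nabla u|^2\ge-\frac1{4d}\int\mu^2-d\kappa^2\int|\nabla u|^4,\\
\lim\eta\int\tau^1g&\ge-\eta G\Big(\int_{\Omega_\lambda}f+2\int\mu\Big)\ge-\eta G\int_{\Omega_\lambda}f-\frac1{4d}\int\mu^2-C|\Omega_\lambda|,\\
\lim\eta\int\tau\zeta_\lambda&=-\eta\int\mu\zeta_\lambda\ge0 .
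\end{align*}
In the last line, $\pi$ does not contribute because $\zeta_\lambda=0$ on $\{u=\lambda\}$, and $\tau^2$ does not contribute because of \eqref{eq:tau2}. The sign holds because on $\{\mu>0\}$ we have $a(u)\ge a(\lambda)$ and $w\le-\mu$.

The terms in $\mu^2$ cancel when we add the four lines. Moreover, $d\kappa^2M=\kappa/4$, $\int_0^M|\Omega_\lambda|\,d\lambda=\int u$, and
\[
\int_0^M\eta\int_{\Omega_\lambda}f\,dx\,d\lambda=\int\Big(\int_0^u\eta\Big)(\Delta u+K-u)\le2K\int u .
\]
Hence
\begin{equation}\label{eq:I}
\liminf\int_0^T\!\!\int_0^M\mathcal I\,d\lambda\,dt\ge\frac12\int_0^T\!\!\int_0^M\mathcal H_+\,d\lambda\,dt-\frac\kappa4\iint|\nabla u|^4-C .
\end{equation}

\paragraph{Step 3. The remaining terms.}
On the support of $\tau^2$ we have $g\ge-\Gamma\beta(\lambda)$. By \eqref{eq:dR}, $\int\tau^2=-\partial_\lambda R$. Since $\beta(0)=0$, $R\ge0$ and $(\eta\beta)'\le H'$,
\[
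\int_0^M\eta\int\tau^2g\,dx\,d\lambda\ge\Gamma\int_0^M\eta\beta\,\partial_\lambda R\,d\lambda\ge-\Gamma\int_0^MH'R\,d\lambda .
\]
After integration in time, the right side is controlled by \eqref{eq:intR} and \eqref{eq:basic}.

For the transport term, set $\mathsf S(\phi)=(\frac12|\nabla\phi|^2+\frac12\phi^2-K\phi)I-\nabla\phi\otimes\nabla\phi$. Then $\dv\mathsf S(\phi)=-(K+\Delta\phi-\phi)\nabla\phi$. We have $\xi\nabla u=\Phi_\chi\nabla\psi-\nabla[\Phi]$, where $\nabla[\Phi]$ is the gradient of $x\mapsto\Phi(\chi,u-\lambda)$. So \eqref{eq:EL} gives
\[
\int(\xi-f)\,b\cdot\nabla u=\int\nabla b:\big(\mathsf S(\psi)-\mathsf S(u)+\Phi I\big).
\]
This is bounded by $C_u$. By Lemma~\ref{lem:limit}(a), its limit is at most $C\int_{\Omega_\lambda}(1+|\nabla u|^2)$ in absolute value. By \eqref{eq:transp}, the second integral in \eqref{eq:dE0} contributes at most $C\int H(u)|\nabla u|^2+A(u)$ in absolute value. Therefore
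\[
\limsup\int_0^T|\mathcal T|\,dt\le C\iint n(1+|\nabla u|^2)\le C .
\]

Next, $|\iint\eta(u)g|\nabla u|^2|\le C$ by \eqref{eq:basic}. Finally, at $\lambda=M$ both $\Omega_\lambda$ and $\{u=\lambda\}$ are empty. So $\tau^1\rightharpoonup0$ there, and the time integral of the last term in \eqref{eq:dE} has a nonnegative lower limit.

\paragraph{Step 4. Conclusion.}
Integrating \eqref{eq:dE} in time and letting $\eps\to0$, we obtain
\begin{equation}\label{eq:key}
\frac\kappa4\iint|\nabla u|^4+\frac12\int_0^T\!\!\int_0^M\mathcal H(\lambda)_+\,d\lambda\,dt\le C .
\end{equation}
This is the first assertion of the theorem.

Now let $\nu=0$, so that $a=\gamma p$. Testing \eqref{eq:ut} with $-\Delta u$ and using \eqref{eq:transp} gives
\[
\ddt\int|\nabla u|^2+\gamma\int p|\Delta u|^2\le\gamma\int pg^2+C\int|\nabla u|^2 .
\]
We integrate in time and divide by $\gamma$. As $u\le Np$, this yields $\iint u|\Delta u|^2\le C$. Since $\int_0^M\mathcal H\,d\lambda=\int u(|D^2u|^2-|\Delta u|^2)$, estimate \eqref{eq:key} then gives $\iint u|D^2u|^2\le C$. Lemma~\ref{lem:up} completes the proof. \qed

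\begin{remark}
Apart from the bounds of Section~\ref{sec:prelim}, the proof of \eqref{eq:key} uses only the convexity of $\sigma$ and the inequality $|g|\le\Gamma n$. It therefore covers other convex laws, and reaction terms with a bounded measurable growth rate, as soon as $n$, $u/n$ and the mass are bounded.
\end{remark}

\section{Sobolev drifts}\label{sec:sob}

We prove Theorem~\ref{thm:sob}, and we may assume $s<1$. Inequality \eqref{eq:hardy} shows that $\nabla V\in L^4_{x,t}$. Since $\partial_t\nabla V\in L^{4/3}_{x,t}$, also $\nabla V\in L^\infty(0,T;L^2)$. Hence $b$ is bounded in $L^4_{x,t}\cap L^2(0,T;H^1)\cap L^\infty(0,T;L^2)$.

Let $S=\int_0^u\beta$, so that $\nabla S=n\nabla u$, and set
\[
\cD=1+\sup_t\int|\nabla u|^2+\iint aw^2,\qquad\cN=\|\nabla S\|_{H^{1-s}(0,T;L^2)},\qquad J(t)=\int\frac12|\nabla u|^2+b\cdot\nabla S .
\]
We shall show that $\cD$ and $\cN$ control each other, and close the estimate.

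\paragraph{Step 1. Spatial derivatives.}
We claim that
\begin{equation}\label{eq:space}
\iint u|D^2u|^2+|\nabla u|^4\le C\cD .
\end{equation}
Take $\Theta'=2N-\beta$ and $\Theta(0)=0$ in \eqref{eq:boch}. Then
\[
\int\Theta(u)|D^2u|^2+\frac12\int\frac{|\nabla u|^4}{a}=\int\Theta(u)|\Delta u|^2+\frac32\int(2N-n)|\nabla u|^2\Delta u .
\]
Here $u\le\Theta(u)\le C\min\{1,a\}$. Substituting $\Delta u=w-g$ and using Young's inequality,
\[
\int u|D^2u|^2\le C\int aw^2+g^2+|g||\nabla u|^2 .
\]
By \eqref{eq:hardy}, $\int|\nabla u|^4\le C\int u|D^2u|^2$. So the last term can be absorbed, and \eqref{eq:space} follows.

\paragraph{Step 2. The energy identity.}
As in \cite{DSS}, we test \eqref{eq:ut} with $-w$, which gives
\[
J'+\int aw^2=\int\nabla S\cdot\partial_tb-\int w\,b\cdot\nabla u .
\]
By \eqref{eq:transp} and \eqref{eq:space}, the time integral of the last term is at most $C\cD^{1/2}$ in absolute value. The same holds for $\nabla S\cdot\partial_t\nabla V$.

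Since $1-s<1/2$, extension by zero from any interval $I\subset(0,T)$ is bounded on $H^{1-s}$, uniformly in $I$. Thus $\|\one_I\nabla S\|_{H^{1-s}(\R;L^2)}\le C\cN$. Extend $c$ to an element of $H^s(\R;L^2)$. Plancherel's theorem gives, for $\tau>0$,
\begin{equation}\label{eq:dual}
\Big|\int_I\!\int\nabla S\cdot\partial_tc\Big|+\frac1\tau\Big|\int_I\!\int\nabla S\cdot\big(c(\cdot+\tau)-c\big)\Big|\le C\cN .
\end{equation}
As $|\int b\cdot\nabla S|\le C\cD^{1/2}$, we conclude that
\begin{equation}\label{eq:DN}
\cD\le C\big(\cD^{1/2}+\cN\big).
\end{equation}

\paragraph{Step 3. Two logarithmic estimates.}
Fix $h\in(0,T/2]$. Let
\[
\ell(u)=\log(1+u/h^2),\qquad \ell_h=1+\ell(M),\qquad \rho=1+|\nabla V|^2 .
\]
We claim that
\begin{equation}\label{eq:log}
\iint\frac{|\nabla u|^4}{u+h^2}\le C\ell_h^2\cD,\qquad\iint\frac{\rho|\nabla u|^2}{u+h^2}\le C\ell_h\cD .
\end{equation}
The first bound follows from \eqref{eq:hardy} and \eqref{eq:space}, because $\ell^2/\ell'\le2\ell_h^2u$.

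For the second, let $\Lambda_1=\int_0^n\ell(\sigma(z))\,dz$ and $\Lambda_2=n\ell(u)-\Lambda_1$. Both lie in $[0,n\ell_h]$, and $\nabla\Lambda_2=n\nabla[\ell(u)]$. Testing \eqref{eq:u} with $\rho\,\ell(u)$ gives
\[
\ddt\int\rho\Lambda_1+\int\frac{\rho|\nabla u|^2}{u+h^2}=\int\Lambda_1\partial_t\rho+\Lambda_2\dv(\rho b)-\ell(u)\nabla\rho\cdot(\nabla u+nb).
\]
Now $\partial_t\rho$ and $n\rho\dv b$ are bounded in $L^1_{x,t}$, $\nabla\rho$ is bounded in $L^{4/3}_{x,t}$, and $n\rho$ is bounded in $L^\infty(0,T;L^1)$. The claim follows from \eqref{eq:space}.

\paragraph{Step 4. Differences in time.}
For $0\le\tau\le h$, a superscript $\tau$ denotes evaluation at time $t+\tau$. Let $Q_h=X\times(0,T-h)$ and
\[
B(\tau)=\iint_{Q_h}\int_n^{n^\tau}\big(\sigma(z)-u\big)\,dz\ \ge\ \frac1{2N}\iint_{Q_h}u\,(n^\tau-n)^2 .
\]
The inequality holds because, by convexity, every chord of $\sigma$ through $(n,u)$ has slope at least $u/n$. Since mass is conserved, we also have
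\begin{equation}\label{eq:B}
\iint_{Q_h}(u+h^2)(n^\tau-n)^2\le2NB(\tau)+Ch^2 .
\end{equation}
By \eqref{eq:u}, $B'=-\iint_{Q_h}(\nabla u^\tau-\nabla u)\cdot(\nabla u^\tau+n^\tau b^\tau)$. Rearranging,
\[
B'+\frac12\iint_{Q_h}|\nabla u^\tau-\nabla u|^2=\int_0^{T-h}(J-J^\tau)\,dt+\iint_{Q_h}(b^\tau-b)\cdot\nabla S+\iint_{Q_h}(n^\tau-n)\,b^\tau\cdot\nabla u .
\]
The first term on the right is at most $2h\sup|J|\le Ch\cD$. The second is at most $Ch(\cD+\cN)$, by \eqref{eq:dual} and the bound $\|\nabla V^\tau-\nabla V\|_{L^{4/3}(Q_h)}\le Ch$. In the third we use $|b^\tau|\le|\nabla V^\tau-\nabla V|+C\sqrt\rho$. By Young's inequality, \eqref{eq:B} and \eqref{eq:log}, it is at most
\[
Ch\cD+\frac1{2Nh}\iint_{Q_h}(u+h^2)(n^\tau-n)^2+Ch\iint\frac{\rho|\nabla u|^2}{u+h^2}\le\frac Bh+Ch\ell_h\cD .
\]
As $B(0)=0$, Gronwall's lemma on $[0,h]$ yields
\[
\sup_{\tau\le h}B(\tau)+\int_0^h\!\!\iint_{Q_h}|\nabla u^\tau-\nabla u|^2\,d\tau\le Ch^2\ell_h(\cD+\cN).
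\]

To pass from $u$ to $S$, write $\nabla S^\tau-\nabla S=n^\tau(\nabla u^\tau-\nabla u)+(n^\tau-n)\nabla u$, and observe that
\[
(n^\tau-n)^2|\nabla u|^2\le\frac{u+h^2}h(n^\tau-n)^2+hN^2\frac{|\nabla u|^4}{u+h^2}.
\]
We use \eqref{eq:B} and \eqref{eq:log} again. The times between $T-h$ and $T-\tau$ contribute at most $Ch\cD$ for each $\tau$. Therefore
\[
\int_0^h\!\int_0^{T-\tau}\!\!\int|\nabla S^\tau-\nabla S|^2\,dx\,dt\,d\tau\le Ch^2\ell_h^2(\cD+\cN).
\]

\paragraph{Step 5. Conclusion.}
Multiply the last estimate by $h^{-1-2(1-s)}$ and sum over $h=2^{-i}T$, $i\ge1$. The series $\sum h^{2s-1}\ell_h^2$ converges because $s>1/2$. This controls the part $\tau\le T/2$ of the Slobodeckij seminorm of $\nabla S$. The rest of $\cN^2$ is at most $C\cD$. Hence $\cN^2\le C(\cD+\cN)$, and so $\cN\le C\cD^{1/2}$.

By \eqref{eq:DN}, $\cD\le C$. The theorem now follows from \eqref{eq:space}, the inequality $a\ge\nu$, and Lemma~\ref{lem:up}. \qed

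\section{Sharpness of the assumptions}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp} by constructing explicit solutions of the limit problem
\begin{equation}\label{eq:HS}
\partial_t\bar n=\Delta\bar p+\dv(\bar n\nabla V),\qquad0\le\bar n\le1,\qquad\bar p\ge0,\qquad\bar p(1-\bar n)=0,
\end{equation}
with $\nabla\bar p\notin L^4$.

\subsection{Closing and reopening a hole}

Let $r=|(x_1,x_2)|$, and let $\zeta(r)$ be a smooth cut-off that equals $1$ for $r\le2$ and $0$ for $r\ge3$. We take
\[
\bar n=\one_{\{R(t)<r<S(t)\}},\qquad S^2=R^2+1,\qquad R\le1 .
\]
Suppose that $\bar p\ge0$ is Lipschitz in space and vanishes outside this annulus, and that $-\partial_r(\bar p+V)=R\dot R/r$ inside it. Then the annulus is transported by a divergence-free field, and \eqref{eq:HS} holds. Let $R_j=2^{-j}$ for $j\ge j_0$, where $j_0$ is large. We use two kinds of steps.

\paragraph{Closing step of strength $\theta$.}
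Let $V=\theta V_*$ with $V_*=\zeta r^2$. In the annulus, set
\[
\bar p=\theta\big(S^2-r^2+\alpha\log(r/S)\big),\qquad\alpha=\frac1{\log(S/R)},\qquad R\dot R=-\theta\alpha .
\]
This pressure vanishes at $r=R$ and at $r=S$. It is concave in $r$, hence nonnegative. We run the step while $R$ decreases from $2R_j$ to $R_j$. Then $\alpha\asymp1/j$, and the step lasts a time comparable to $j4^{-j}/\theta$. For $R<r<2R$ we have $\partial_r\bar p\ge\theta\alpha/(2r)$. So $\int|\nabla\bar p|^4\gtrsim\theta^4\alpha^4R^{-2}$, and
\begin{equation}\label{eq:gain}
\text{the step contributes at least a constant times }\theta^3j^{-3}\text{ to }\iint|\nabla\bar p|^4 .
\end{equation}

\paragraph{Opening step.}
Let $\omega$ be smooth, constant near $0$, and equal to $\log$ on $[1,\infty)$. Set
\[
V=V_j:=-j^4R_j^2\,\zeta(r)\,\omega(r/R_j),\qquad\bar p=0,\qquad R\dot R=j^4R_j^2 .
\]
The radius grows from $R_j$ to $2R_j$ in time $\frac32j^{-4}$. Since $|D^2V_j|\le Cj^4R_j^2\big((r+R_j)^{-2}+j\big)$, we have
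\begin{equation}\label{eq:cost}
\|V_j\|_{W^{2,q}}\le C_q\,j^5R_j^{2/q},\qquad2\le q<\infty .
\end{equation}

\paragraph{The two potentials.}
In both cases we start from $R=2R_{j_0}$ and perform stages $j=j_0,j_0+1,\dots$ in turn. Stage $j$ takes the radius from $2R_j$ to $R_j=2R_{j+1}$.

For (i), stage $j$ consists of one closing step, followed by $j^2$ pairs of an opening step and a closing step, all closing steps having $\theta=1$. The total time is at most $C\sum j^2(j^{-4}+j4^{-j})<\infty$, and we call it $T$. By \eqref{eq:gain},
\[
\iint|\nabla\bar p|^4\gtrsim\sum_jj^2j^{-3}=\infty .
\]
By \eqref{eq:cost}, $V\in L^\infty(0,T;W^{2,q})$ for all $q<\infty$. For $s<1/2$ and an interval $I\subset(0,T)$, we have $\|\one_I\|_{H^s}\le C|I|^{1/2-s}$. Summing over all steps,
\[
\|V\|_{H^s(0,T;H^2)}\le C\sum_jj^2\Big((j4^{-j})^{1/2-s}+j^5\,2^{-j}\Big)<\infty .
\]

For (ii), stage $j$ is a single closing step of strength $\theta=j$. It lasts a time comparable to $4^{-j}$, so $T<\infty$ and $\theta$ has finite moments of all orders. By \eqref{eq:gain}, each stage contributes at least a fixed positive amount to $\iint|\nabla\bar p|^4$.

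\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $p_0$ be the distance to the complement of the initial annulus, and let $n_0=p_0^{1/\gamma}$. Then \eqref{eq:data} holds, and $n_0\to\bar n(\cdot,0)$ in $L^2$ as $\gamma\to\infty$.

Fix $T'<T$. Only finitely many steps occur before $T'$, so on $(0,T')$ the drift $b=\nabla V$ is Lipschitz in space and $\bar p$ is bounded. In particular \eqref{eq:basic} holds there, with $N=1+O(1/\gamma)$. We compare $n_\gamma$ with $\bar n$ in $H^{-1}$, as in \cite{DDP}.

Let $z=n_\gamma-\bar n$. Its mean $\bar z$ is constant in time and tends to $0$. Solve $-\Delta\varphi=z-\bar z$. From the two equations and \eqref{eq:transp},
\[
\ddt\frac12\int|\nabla\varphi|^2+\int(u_\gamma-\bar p)(z-\bar z)=-\int z\,b\cdot\nabla\varphi\le C\int|\nabla\varphi|^2+C\bar z^2 .
\]
By the constraints in \eqref{eq:HS},
\[
(u_\gamma-\bar p)z\ge u_\gamma(n_\gamma-1)+\bar p(1-n_\gamma)\ge-C/\gamma .
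\]
Gronwall's lemma shows that $n_\gamma\to\bar n$ in $L^\infty(0,T';H^{-1})$.

The equations then imply $\Delta u_\gamma\to\Delta\bar p$ in distributions. By \eqref{eq:basic}, it follows that $\nabla u_\gamma\rightharpoonup\nabla\bar p$ in $L^2(X\times(0,T'))$. Since $|\nabla u_\gamma|\le N|\nabla p_\gamma|$ and $N\to1$,
\[
\liminf_{\gamma\to\infty}\iint|\nabla p_\gamma|^4\ge\int_0^{T'}\!\!\int|\nabla\bar p|^4 .
\]
The right side tends to infinity as $T'\to T$, which proves the theorem. \qed

\end{document}
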